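\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\sgn}{\{\pm1\}}
\newcommand{\tvd}[2]{\|#1-#2\|_{\mathrm{tvd}}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{On Estimating Matching Size in Graph Streams:\\
An Elementary Proof of the Super-Linear Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the space needed to estimate the maximum matching \emph{size} within a factor of $1+\eps$ in one pass over a graph stream. Assadi, Khanna, and Li (SODA 2017) proved lower bounds of $\RS(n)\cdot n^{1-O(\eps)}$ for \emph{insertion-only} streams and $n^{2-O(\eps)}$ for \emph{dynamic} streams, where $\RS(n)$ counts the linear-size induced matchings that can be packed into an $n$-vertex graph. Their proof relies on hypercontractivity, on nearly complete Ruzsa--Szemer\'edi graphs, and on the characterization of dynamic streaming algorithms by linear sketches.

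We derive both bounds from one construction, using only Hoeffding's inequality and basic properties of entropy. The dynamic bound obtained in this way also holds for simple bipartite graphs, for streams of length $O(n^2)$, and for arbitrarily small $\eps=\eps(n)$.
\end{abstract}

\section{Introduction}

A graph streaming algorithm reads a sequence of edge updates once, with limited memory, and then answers a question about the resulting graph. When the task is to \emph{find} a large matching, a lower bound can exploit the fact that the algorithm must name many edges. When the task is to estimate the \emph{size} of a maximum matching, the answer is a single number and lower bounds are harder to prove. The first ones that are super-linear in the number $n$ of vertices are due to Assadi, Khanna, and Li~\cite{AKL17}. This paper gives a short, self-contained proof of their theorem. We begin with the known approaches and then state the result.

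\subsection{Models and Previous Work}

An \emph{insertion-only} stream lists the edges of a graph. A \emph{dynamic} stream may also delete edges that were inserted earlier.

\paragraph{Insertion-only streams.}
Following Esfandiari et al.~\cite{EHLMO15}, Bury and Schwiegelshohn~\cite{BS15} obtained an $n^{1-O(\eps)}$ lower bound from the Boolean Hidden Hypermatching problem (BHH). The hardness of BHH was proved by Verbin and Yu~\cite{VY11}, who extended~\cite{GKKRW07} using Fourier analysis and the hypercontractive inequality. To gain the factor $\RS(n)$, the proof in~\cite{AKL17} decomposes high-entropy distributions into nearly uniform pieces, applies the main lemma of~\cite{VY11} to each piece to bound the information complexity of BHH, and finishes with a direct sum.

Later work has concentrated on multiple passes. Assadi and N~\cite{AN21} recover the sublinear $n^{1-O(\eps)}$ bound through a hybrid argument and a streaming XOR lemma. The super-linear bounds of Assadi~\cite{A22} and of Assadi and Sundaresan~\cite{AS23} again use Fourier analysis, on the cube and on the symmetric group respectively.

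\paragraph{Dynamic streams.}
The $n^{2-O(\eps)}$ bound of~\cite{AKL17} combines the information complexity of BHH with a second, multi-party construction and two more substantial theorems. One is the existence of nearly complete graphs that decompose into induced matchings of size $n^{1-o(1)}$~\cite{AMS12}. The other converts dynamic streaming algorithms into linear sketches~\cite{LNW14,AHLW16}, and it applies only to algorithms that handle multigraphs and extremely long streams. Dark and Konrad~\cite{DK20} showed how to avoid both theorems when the task is to find a matching or a vertex cover. Their reduction for matchings inspects the edges that the algorithm outputs, so it does not apply to size estimation.

\subsection{Our Results}

We reprove the following theorem, which is Theorem~3 of~\cite{AKL17}. (That paper also has separate results on large approximation factors, which we do not treat.) RS graphs are defined in Section~\ref{sec:rs}.

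\begin{theorem}\label{thm:main}
For all constants $\rho,c\in(0,1]$ there are constants $\eps_0,C>0$ such that the following holds for all large $n$ and all $0<\eps\le\eps_0$. Consider a randomized single-pass algorithm with $s$ bits of memory that, on every $n$-vertex input, outputs a $(1+\eps)$-approximation of the maximum matching size with probability at least $\rho$.
\begin{enumerate}
\item In insertion-only streams, $s=\Omega(t\cdot n^{1-C\eps})$ whenever there is an $n$-vertex $(r,t)$-RS graph with $r\ge cn$. That is, $\RS(n)\cdot n^{1-O(\eps)}$ space is necessary.
\item In dynamic streams, $s=\Omega(n^{2-C\eps})$, even if the stream has length $O(n^2)$ and the graph is simple and bipartite at all times.
\end{enumerate}
\end{theorem}

The restrictions in Part~(2) do not follow from the proof in~\cite{AKL17}. We also lose no $n^{o(1)}$ factor, so Part~(2) gives $\Omega(n^2)$ at $\eps=1/\log n$. We make no attempt to optimize $C$.

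\section{Preliminaries}

\paragraph{Notation.}
Logarithms are in base $2$. We write $\opt(G)$ for the maximum matching size of $G$. A $(1+\eps)$-approximation lies between $\opt(G)/(1+\eps)$ and $(1+\eps)\,\opt(G)$, so its additive error is at most $\eps n/2$. For a sign vector $x$ and a set $T$ of coordinates, $x_T$ is the restriction of $x$ to $T$, and $\chi_T(x):=\prod_{j\in T}x_j$ is its \emph{parity} on $T$.

\paragraph{Probability.}
The total variation distance $\tvd{Y}{Y'}$ is the largest difference between the probabilities of an event under $Y$ and under $Y'$. A random sign with mean $b$ is at distance $|b|/2$ from a uniform sign. We need one tail bound.

\begin{fact}[Hoeffding~\cite{H63}]\label{fact:hoeffding}
For $x$ uniform on $\sgn^q$ and $\eta>0$, we have $\Pr\big(|\sum_j x_j|>\eta q\big)\le 2e^{-\eta^2q/2}$.
\end{fact}

\subsection{Ruzsa--Szemer\'edi Graphs}\label{sec:rs}

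A matching is \emph{induced} if its vertices span no other edge of the graph. An \emph{$(r,t)$-RS graph} is a graph whose edges are partitioned into $t$ induced matchings of size $r$. The quantity $\RS(n)$ is the largest $t$ attainable on $n$ vertices with $r\ge cn$, for a fixed constant $c>0$. For $c<1/4$ it is at least $n^{\Omega(1/\log\log n)}$~\cite{FLNRRS02}.

\subsection{Tools from Information Theory}

We write $H$ for Shannon entropy and use three of its properties (see~\cite{CT06}): a variable with at most $L$ values has entropy at most $\log L$; conditioning does not increase entropy; and the chain rule $H(Y,Y'\mid Z)=H(Y\mid Z)+H(Y'\mid Y,Z)$ holds.

\section{Technical Overview}

The stream first encodes a random sign on every edge of a fixed \emph{host graph}. It then isolates a linear-size matching $M$ of the host and strings the edges of $M$ into paths, in random groups of $p=\Theta(1/\eps)$. Each group comes with a guess for the parity of its signs, and the matching size counts the correct guesses. The analysis has two steps.

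\paragraph{The algorithm must know much about $M$.}
Suppose the signs on $M$ are uniform on a set of density $2^{-n^{1-O(1/p)}}$. We show that the parities then look jointly uniform, which makes the count impossible to estimate. The sharp statement of this kind, with exponent $1-1/p$, is what~\cite{VY11} proves by hypercontractivity. The theorem, however, is insensitive to the constant in front of $1/p$. With $1-6/p$ there is enough slack to treat the parities one at a time, and the bias of one parity is controlled by the inner product of two independent samples.

\paragraph{It cannot know much about every $M$.}
In insertion-only streams the host is an RS graph, and this step is subadditivity of entropy. In dynamic streams the host is a \emph{complete bipartite graph}, and the stream makes $M$ induced by deleting the other edges that its vertices span. The deletions reveal the signs of those edges, but the chain rule shows that this does not help.

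\paragraph{Sources of the ideas.}
Isolating an induced matching by pendant edges comes from~\cite{GKK12}. Encoding a sign as a parallel or crossed pair of edges goes back to~\cite{VY11}. Related XOR gadgets appear in~\cite{AB21,CKPSSY21}, and the closest construction to ours is that of~\cite{A22}, which places such gadgets inside one induced matching. Hybrid arguments over parities are used in~\cite{AN21,CKPSSY21}. The two-sample computation is the Johnson-type argument known from approximate list decoding of XOR codes (see~\cite{IJK06,BSV18}). The sliding window in Lemma~\ref{lem:window} is an entropy form of the Augmented Bi-Index argument of~\cite{DK20}. Our contribution is to observe that the crude parity estimate suffices, and that the window argument extends from one bit to a whole matching, so that a single elementary proof covers both models.

\section{Parities on a Random Hypermatching}\label{sec:parity}

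For integers $p\ge12$ and $r\ge2p^2$, set
\begin{equation}\label{eq:params}
m:=\Big\lfloor\frac{r}{2p}\Big\rfloor,\qquad
\Delta:=\frac{r^{1-6/p}}{8}\ \ge\ \frac{\sqrt r}{8}.
\end{equation}
A \emph{random hypermatching} $B=(B_1,\dots,B_m)$ is a uniformly random sequence of disjoint $p$-element subsets of $[r]$. It covers at most half of $[r]$.

\begin{lemma}\label{lem:parity}
Let $A\subseteq\sgn^r$ satisfy $|A|\ge2^{r-\Delta}$. Independently draw $x$ uniformly from $A$, a random hypermatching $B$, and $U$ uniformly from $\sgn^m$. Let $y_i:=\chi_{B_i}(x)$ for $i\in[m]$. Then, with an absolute implied constant,
\[
\tvd{(B,y)}{(B,U)}=O(r^{-1/2}).
\]
\end{lemma}

We first bound a single parity. For a nonempty set $S$ of sign vectors, let $b(S,T):=\Ex_{x\in S}\chi_T(x)$.

\begin{claim}\label{clm:one}
Let $q\ge r/2$, let $S\subseteq\sgn^q$ be nonempty, and let $T$ be a uniformly random $p$-element subset of $[q]$. Then
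\[
\Ex_T\big[b(S,T)^2\big]\le 2r^{-3}+4e^{-2\Delta}\cdot\frac{2^q}{|S|}.
\]
\end{claim}

\begin{proof}
Draw $x,x'$ independently and uniformly from $S$, and let $\beta:=\frac1q\sum_jx_jx'_j$. Expanding the power gives, for independent uniform indices $j_1,\dots,j_p\in[q]$,
\[
\Ex[\beta^p]=\Ex_{j_1,\dots,j_p}\Big[\big(\Ex_{x\in S}x_{j_1}\cdots x_{j_p}\big)^2\Big]\ge\frac12\,\Ex_T\big[b(S,T)^2\big].
\]
The inequality holds because every term is nonnegative and the indices are distinct with probability at least $1-p^2/(2q)\ge1/2$.

On the other hand, let $\eta:=r^{-3/p}$, so that $\eta^2q/2\ge2\Delta$. By Fact~\ref{fact:hoeffding}, for each $x'$ at most $2e^{-2\Delta}2^q$ vectors $x$ in the whole cube give $|\beta|>\eta$. Since $|\beta|\le1$,
\[
\Ex[\beta^p]\le\eta^p+\Pr(|\beta|>\eta)\le r^{-3}+2e^{-2\Delta}\cdot\frac{2^q}{|S|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
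Define the hybrids $W_i:=(B,y_1,\dots,y_i,U_{i+1},\dots,U_m)$ for $0\le i\le m$. As $m\le r$, it suffices to show that $\tvd{W_i}{W_{i-1}}=O(r^{-3/2})$ for each $i\in[m]$.

Fix $B_1,\dots,B_{i-1}$, leaving $q\ge r/2$ coordinates uncovered. Partition $A$ into at most $2^{r-q}$ nonempty classes according to the values on the covered coordinates. Let $S$ be the class of $x$, viewed as a subset of $\sgn^q$. Each class occurs with probability proportional to its size, so
\[
\Ex\Big[\frac{2^q}{|S|}\Big]=\sum_{\text{classes }S}\frac{|S|}{|A|}\cdot\frac{2^q}{|S|}\le\frac{2^r}{|A|}\le2^{\Delta}.
\]
The set $B_i$ is a uniform $p$-subset of the uncovered coordinates, independent of $S$. Claim~\ref{clm:one} and~\eqref{eq:params} therefore give $\Ex[b(S,B_i)^2]\le2r^{-3}+4e^{-\Delta}=O(r^{-3})$.

Given $B$ and the class of $x$, the signs $y_1,\dots,y_{i-1}$ are determined and $y_i$ has mean $b(S,B_i)$. Averaging and applying Cauchy--Schwarz, we get $\tvd{W_i}{W_{i-1}}\le\frac12\Ex|b(S,B_i)|=O(r^{-3/2})$.
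\end{proof}

\section{Space Lower Bounds for $(1+\eps)$-Approximation}\label{sec:lower}

We now prove Theorem~\ref{thm:main}. Fix an algorithm as in the theorem. We may assume that $\eps\ge1/\log n$, since a more accurate algorithm also works for $\eps=1/\log n$, where $n^{-C\eps}=2^{-C}$ is a constant.

\subsection{A Hard Input Distribution}

Let $F$ be a host graph on $N\le n/4$ vertices. Let $M=\{u_1v_1,\dots,u_rv_r\}$ be a matching in $F$ with $r\ge\kappa n$, where $\kappa\in(0,1]$ is a constant, and identify $M$ with $[r]$. Let $D$ be the set of edges of $F$ outside $M$ that have both endpoints in $V(M)$. Set
\[
\eps_0:=\frac{\rho\kappa}{192},\qquad C:=\frac{192}{\rho\kappa},\qquad p:=\Big\lfloor\frac{\rho\kappa}{16\eps}\Big\rfloor .
\]
For $\eps\le\eps_0$ we have $12\le p\le\log n$ and $6/p\le C\eps$. In particular $r\ge2p^2$ for large $n$, and we take $m$ and $\Delta$ from~\eqref{eq:params}.

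The streamed graph $G$ has two copies $(v,+1)$ and $(v,-1)$ of each host vertex $v$. To \emph{attach a leaf} to a copy means to join it to a previously unused vertex.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{The hard distribution $\mathcal D(F,M)$.}

\smallskip
\textbf{First phase.} Draw $X$ uniformly from $\sgn^{E(F)}$. For each host edge $e=uv$ and each $a\in\sgn$, in a fixed order, insert the edge between $(u,a)$ and $(v,aX_e)$.

\smallskip
\textbf{Second phase.} Independently draw a random hypermatching $B$ on $[r]$ and a uniform $k\in\{0,\dots,m\}$. Let $y_i:=\chi_{B_i}(X_M)$, and set $w_i:=y_i$ for $i\le k$ and $w_i:=-y_i$ for $i>k$.
\begin{enumerate}
\item For each $e\in D$, delete the two edges inserted for $e$.
\item For each $B_i=\{j_1<\dots<j_p\}$, join $(v_{j_\ell},a)$ to $(u_{j_{\ell+1}},a)$ for all $\ell<p$ and $a\in\sgn$. Attach one leaf to $(u_{j_1},+1)$ and one to $(v_{j_p},w_i)$.
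\item Attach a leaf to each copy of every host vertex outside $\{u_j,v_j: j\in B_1\cup\dots\cup B_m\}$.
\end{enumerate}
\end{minipage}}
\end{center}

Each copy receives at most one leaf, so at most $4N\le n$ vertices are used. The rest stay isolated. The stream has length $O(n^2)$, and the graph is always simple because the deletions precede Step~2.

\begin{claim}\label{clm:size}
$\opt(G)=2N-2pm+k$.
\end{claim}

\begin{proof}
Removing a leaf together with its neighbor lowers the maximum matching size by exactly one. Do this for the $2(N-2pm)$ leaves of Step~3. Apart from isolated vertices, what remains is a disjoint union of one gadget for each $B_i$.

Without its two leaves, the gadget of $B_i$ consists of two disjoint paths on $2p$ vertices each. The path that starts at $(u_{j_1},+1)$ ends at $(v_{j_p},y_i)$. If $w_i=y_i$, both leaves extend this path, so the paths have $2p+2$ and $2p$ vertices and contribute $2p+1$ matching edges. Otherwise both paths have $2p+1$ vertices and together contribute $2p$. The first case occurs exactly $k$ times, so $\opt(G)=2(N-2pm)+2pm+k$.
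\end{proof}

Let $\Pi$ consist of the algorithm's memory after the first phase together with all of its random bits. The joint distribution of $X$ and $\Pi$ \emph{does not depend on $M$}. Since the random bits are independent of $X$ and the memory has $s$ bits,
\begin{equation}\label{eq:memory}
H(X\mid\Pi)\ge|E(F)|-s.
\end{equation}
The next lemma says that a correct algorithm retains much information about the signs on $M$.

\begin{lemma}\label{lem:info}
If the algorithm succeeds with probability at least $\rho$ on $\mathcal D(F,M)$, then
\[
H(X_M\mid\Pi,X_D)\le r-\Omega(n^{1-C\eps}),
\]
where the implied constant depends only on $\rho$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $Z:=(\Pi,X_D)$. The updates of the second phase are determined by $X_D$, $B$, and $w$, so the output is a function $g_Z(B,w)$. Call the output a \emph{hit} if it is within $\eps n/2$ of $2N-2pm+k$. By Claim~\ref{clm:size}, a hit occurs with probability at least $\rho$.

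For each value $z$ of $Z$, let $A_z$ be the set of all $x\in\sgn^r$ such that, when $w$ is computed from $x$ in place of $X_M$, the value $g_z(B,w)$ is a hit with probability at least $\rho/2$ over $(B,k)$. Since $(B,k)$ is independent of $(Z,X_M)$, we have $\rho\le\Pr(X_M\in A_Z)+\rho/2$. Thus
\begin{equation}\label{eq:inA}
\Pr(X_M\in A_Z)\ge\rho/2.
\end{equation}

We claim that $|A_z|<2^{r-\Delta}$ for every $z$. Suppose not, and draw $x$ uniformly from $A_z$, so that $g_z(B,w)$ is a hit with probability at least $\rho/2$. By Lemma~\ref{lem:parity}, replacing the parities $y$ with independent uniform signs changes this probability by $O(r^{-1/2})$. After the replacement, $(B,w)$ is independent of $k$. Any one output is a hit for at most $\eps n+1$ values of $k$, so the probability of a hit is now at most
\[
\frac{\eps n+1}{m+1}\le\frac{2\eps n}{\kappa n/(2p)}=\frac{4\eps p}{\kappa}\le\frac\rho4 .
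\]
For large $n$ this is a contradiction, and the claim follows.

Finally, let $I$ be the indicator of the event $X_M\in A_Z$. By the claim and~\eqref{eq:inA},
\[
H(X_M\mid Z)\le H(I)+H(X_M\mid Z,I)\le1+r-\Pr(I=1)\cdot\Delta\le r+1-\rho\Delta/2 .
\]
For large $n$ this is at most $r-\rho\Delta/4$, and $\Delta\ge\kappa n^{1-6/p}/8\ge\kappa n^{1-C\eps}/8$.
\end{proof}

It remains to choose a host graph for each model.

\subsection{Insertion-Only Streams}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~(1)]
Take an $n$-vertex $(r_0,t)$-RS graph with $r_0\ge cn$. We first shrink it to $N:=\lfloor n/4\rfloor$ vertices. A random $N$-subset of the vertices contains any given edge with probability at least $1/20$, so some $N$-subset spans at least $tr_0/20$ edges. In this subset at least $t/40$ of the matchings keep at least $r_0/40$ edges each, as otherwise it would span fewer than $(t/40)r_0+t(r_0/40)$ edges. Trim these matchings to size $r:=\lceil r_0/40\rceil$, call them $M_1,\dots,M_{t'}$, and let $F$ be their union on the $N$ chosen vertices.

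Each $M_j$ is induced in $F$, so $D=\emptyset$ and $\mathcal D(F,M_j)$ contains no deletions. By~\eqref{eq:memory} and Lemma~\ref{lem:info} with $\kappa=c/40$,
\[
t'r-s\le H(X\mid\Pi)\le\sum_{j=1}^{t'}H(X_{M_j}\mid\Pi)\le t'r-t'\cdot\Omega(n^{1-C\eps}).
\]
Since $t'\ge t/40$, we get $s=\Omega(t\cdot n^{1-C\eps})$.
\end{proof}

\subsection{Dynamic Streams}

Let $r:=\lfloor n/16\rfloor$ and $F:=K_{2r,2r}$, and view $X$ as a $2r\times2r$ sign matrix. A matching $M$ of size $r$ occupies a set $P$ of $r$ rows and a set $Q$ of $r$ columns, and $D=(P\times Q)\setminus M$. We take the $u_j$ to be rows and the $v_j$ to be columns, which keeps $G$ bipartite.

\begin{lemma}\label{lem:window}
Some matching $M$ of size $r$ in $F$ satisfies $H(X_M\mid\Pi,X_D)\ge r-s/r$.
\end{lemma}

\begin{proof}
For an $r\times r$ submatrix $P\times Q$ and an entry $e$ in it, define
\[
h(P,Q,e):=H\big(X_e\mid\Pi,\ X_{(P\times Q)\setminus\{e\}}\big),
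\]
and let $\bar h$ be the average over all such triples.

Order the rows and the columns independently and uniformly at random, and expand $H(X\mid\Pi)$ by the chain rule, entry by entry in row-major order. Consider one of the $r^2$ positions $(a,b)$ with $a,b>r$. It is the bottom-right corner of a contiguous $r\times r$ window whose other entries all precede it. Its term in the chain rule is therefore at most the value of $h$ at this window and corner, and these form a uniformly random triple. Each of the other $3r^2$ terms is at most $1$. Taking expectations and using~\eqref{eq:memory},
\[
4r^2-s\le H(X\mid\Pi)\le r^2\bar h+3r^2,\qquad\text{so}\qquad\bar h\ge1-s/r^2 .
\]

Now let $M$ be a uniformly random matching of size $r$, with rows $P$ and columns $Q$. For each value of $M$, the chain rule followed by further conditioning gives
\[
H(X_M\mid\Pi,X_D)\ge\sum_{e\in M}h(P,Q,e).
\]
By symmetry the right side has expectation $r\bar h\ge r-s/r$, so some $M$ attains this bound.
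\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~(2)]
Apply Lemma~\ref{lem:info}, with $\kappa=1/20$, to the matching given by Lemma~\ref{lem:window}. This yields $s/r=\Omega(n^{1-C\eps})$, and hence $s=\Omega(n^{2-C\eps})$.
\end{proof}

\begin{remark}
The consequence for matrix rank noted in~\cite{AKL17} also follows directly. Over any field, removing a leaf and its neighbor lowers the rank of the adjacency matrix by exactly two. By the proof of Claim~\ref{clm:size}, repeated removals of this kind leave $G$ with no edges, so its adjacency matrix has rank $2\,\opt(G)$. Both bounds therefore hold for $(1+\eps)$-approximating the rank of a $0/1$ matrix over any field.
\end{remark}

\end{document}
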